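\documentclass[aps,reprint,onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{bm}

\newcommand{\TE}{\mathrm{TE}}
\newcommand{\TM}{\mathrm{TM}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{On the Parallel Plate Casimir Cavity with Independently Boosted Plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Casimir cavity whose plates share one boost is a static cavity seen from another frame. Here the plates are boosted independently, so that they approach each other at an arbitrary constant speed $v$, and they may be dispersive and absorbing. We derive the exact electromagnetic field correlators and stress-energy tensor as convergent series of Doppler-shifted reflection coefficients at imaginary frequency. The surface divergences drop out of the pressure, and the result extends the Lifshitz formula to normal motion. For thin sheets with any passive local conductivity, we prove that the force is attractive at every separation when $v\le c/\sqrt2$, and that this speed cannot be raised. At any given separation, imperfectly conducting sheets repel once $v$ is close enough to $c$.
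\end{abstract}

\maketitle

\textit{Introduction}.---In 1948 Casimir predicted \cite{casimir} that two ideal mirrors held at rest in vacuum, with a gap $a$ between them, feel the attractive pressure
\begin{equation*}
P=-\frac{\pi^2\hbar c}{240a^4}.
\end{equation*}
Brown and Maclay found the stress-energy tensor behind this force \cite{brown}. Lifshitz replaced the ideal mirrors by dispersive, absorbing media \cite{lifshitz}, and the local energy density near dispersive media has also been computed \cite{sopova}. More recently, Gorban, Julius, and Cleaver \cite{gorban} boosted the field correlators of the ideal cavity \cite{santos} along the normal to the plates. They verified that the surface divergences still cancel and that the boosted Brown--Maclay tensor is recovered. Since both plates receive the same boost, that calculation involves no relative motion.

Relative motion parallel to the plates has been treated for real materials, including at relativistic speed \cite{pendry,vp2008,philbin,emelianova}, and repulsion has been predicted in sliding media \cite{maslovski}. Those problems are stationary. Motion along the normal is not, because the gap changes and every reflection shifts the frequency. For perfect mirrors in uniform normal motion the problem was solved by Bordag and collaborators \cite{bordag84,bordag86}. For imperfect mirrors, the results known to us are perturbative in the velocity \cite{vp2003}, in the displacement or coupling \cite{fosco11,fosco17}, or in the dipole moment of a single atom \cite{klatt}. The last of these works notes that normal motion gives an evanescent wave a complex Doppler shift, a fact that we will use.

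In this Letter, we solve the problem of two real plates that approach each other at constant speed, to all orders in the speed and in the material response. The correlators and the stress-energy tensor are given in Eqs.~\eqref{corr} and \eqref{set}, and the pressure in Eq.~\eqref{lif}. The results of Refs.~\cite{lifshitz,gorban,bordag86} at zero temperature are limiting cases. We then determine the sign of the force between passive conducting sheets. We show that $c/\sqrt2$ is exactly the largest speed up to which all such sheets attract, and that imperfect sheets repel at sufficiently high speed. This includes identical sheets, although mirror-image bodies at rest always attract \cite{kenneth}.

We use Gaussian units with $\hbar=c=1$ and the signature $(-,+,+,+)$. The index $j=1,2$ labels the plates and is always read modulo 2. The index $p=\TE,\TM$ labels the polarization and is often suppressed. A bar denotes complex conjugation. A prime refers to the second point of a correlator.

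%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Approaching Plate Casimir Cavities}.---Let the face of plate 1 rest at $z=0$, and let the face of plate 2 lie at $z=a=-vt$, with $t<0$ and $0<v<1$. The motion is prescribed. By causality, whatever happens at contact has no effect at $t<0$. We write
\begin{equation}
v=\tanh\eta,\qquad \gamma=\cosh\eta,\qquad s_n=\sinh n\eta,\qquad s=s_1,
\end{equation}
and label a point $X=(t,z)$ of the gap by
\begin{equation}
t=-\tau\cosh\zeta,\qquad z=\tau\sinh\zeta,\qquad \zeta_1=\zeta,\qquad \zeta_2=\eta-\zeta,\qquad 0<\zeta<\eta.
\end{equation}

For a transverse wave vector $\mathbf k$, put $k=|\mathbf k|$ and $\mathbf e=i\mathbf k/k$. The usual TE/TM decomposition of the vacuum field is
\begin{equation}\label{fields}
\begin{aligned}
\mathbf E/\sqrt{4\pi}&=(k\hat z+\mathbf e\,\partial_z)\phi^{\TM}-\hat z\times\mathbf e\,\partial_t\phi^{\TE},\\
\mathbf B/\sqrt{4\pi}&=-(k\hat z+\mathbf e\,\partial_z)\phi^{\TE}-\hat z\times\mathbf e\,\partial_t\phi^{\TM}.
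\end{aligned}
\end{equation}
Each $\phi^p$ is canonically normalized and obeys $(\partial_t^2-\partial_z^2+k^2)\phi^p=0$. The two potentials are proportional to $B_z$ and $E_z$, so they are scalars under boosts along $z$, and Eq.~\eqref{fields} holds in every such frame.

Each plate is linear, passive, and homogeneous and isotropic in its plane, and does not mix the polarizations. Magnetodielectric half-spaces, slabs, multilayers, and conducting sheets are all allowed. In its own rest frame, plate $j$ reflects $\phi^p$ with a coefficient $r^p_j(\theta)$, where the rapidity $\theta$ of the wave is defined by
\begin{equation}
\omega=k\cosh\theta,\qquad k_z=k\sinh\theta .
\end{equation}
The dependence of $r_j$ on $k$ is left implicit. Propagating waves have $\theta>0$, and evanescent waves have $\theta=i\alpha$ with $0<\alpha<\pi/2$. The upper half of the $\omega$ plane is the half-strip $\Real\theta>0$, $0<\Imag\theta<\pi$.

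We use the standard properties of such coefficients \cite{genet}. Causality makes $r_j$ analytic in the half-strip, and we take it to be bounded and continuous up to the boundary. Lossless plates with bound surface modes are understood as limits of weakly absorbing ones. Reality gives $\overline{r_j(\theta)}=r_j(\bar\theta+i\pi)$, so that
\begin{equation}
\rho_j(x)\equiv r_j(|x|+i\pi/2)
\end{equation}
is real. This is the coefficient used in static Lifshitz theory, at imaginary frequency $\xi=k|\sinh x|$ and decay constant $\kappa=k\cosh x$. Passivity gives $|r_j|\le1$ for propagating waves, $\Imag r_j\ge0$ for evanescent waves, and $|\rho_j|\le1$. A perfect conductor has $r^{\TM}=-r^{\TE}=1$.

All the plane waves that we need are values of the even function
\begin{equation}
w(\theta)=\exp(ik\tau\cosh\theta).
\end{equation}
The wave that arrives at plate $j$ with rest-frame rapidity $\theta$ is $w(\theta-\zeta_j)$, and its reflection is $r_j(\theta)w(\theta+\zeta_j)$. Since $\theta+\zeta_j=(\theta+\eta)-\zeta_{j+1}$, a wave that leaves one plate with rapidity $\theta$ reaches the other with rapidity $\theta+\eta$. A wave emitted by plate $j$ therefore generates the train
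\begin{equation}\label{train}
U_j(\theta)=\sum_{m=0}^\infty\Big[\prod_{l=1}^m r_{j+l}(\theta+l\eta)\Big]\,w(\theta+m\eta+\zeta_{j+m}).
\end{equation}
For an evanescent wave the shifted frequencies $k\cosh(i\alpha+l\eta)$ are complex. Because the plates approach, these frequencies lie in the upper half plane, where $r_j$ is the causal response.

There are also waves that have been in the gap since the remote past, with velocities between those of the two plates. Together with their reflections they are
\begin{equation}
V(\theta)=w(\theta-\zeta_1)+r_1(\theta)U_1(\theta)+r_2(\eta-\theta)U_2(\eta-\theta),\qquad 0<\theta<\eta .
\end{equation}

The state is fixed as in the theory of static and sliding plates \cite{lifshitz,vp2008}. All incoming waves are in the vacuum state, and the plates contain independent noise sources at zero temperature in their own rest frames. By the fluctuation-dissipation theorem, a plate emits propagating waves with weight $1-|r_j|^2$ and evanescent waves with weight $2\Imag r_j$ \cite{bimonte,messina}. The first weight includes any vacuum transmitted from behind. The two-point function of each Fourier component of $\phi^p$ is thus
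\begin{equation}\label{state}
\begin{aligned}
4\pi W(X,X')={}&\int_0^\eta d\theta\,V(\theta)\overline{V'(\theta)}
+\sum_j\int_0^\infty d\theta\,\big(1-|r_j(\theta)|^2\big)U_j(\theta)\overline{U_j'(\theta)}\\
&+\sum_j\int_0^{\pi/2}d\alpha\,2\Imag r_j(i\alpha)\,U_j(i\alpha)\overline{U_j'(i\alpha)},
\end{aligned}
\end{equation}
and the two polarizations are uncorrelated. We renormalize by subtracting the free function $W_0$, given by $4\pi W_0=\int_{-\infty}^\infty d\theta\,w(\theta+\zeta)\overline{w'(\theta+\zeta')}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Correlators under a relative boost}.---Although frequency is not conserved, Eq.~\eqref{state} can be brought to imaginary frequencies. Define $\tilde r_j(\theta)=r_j(\theta)$ for $\Real\theta>0$, and
\begin{equation}
\tilde r_j(\theta)=r_j(i\pi-\theta)=\overline{r_j(-\bar\theta)}\qquad\text{for }\Real\theta<0 .
\end{equation}
In the strip $0<\Imag\theta<\pi/2$ this function is analytic except for a cut on the imaginary axis. It satisfies
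\begin{equation}\label{jump}
\tilde r_j(i\alpha+0)-\tilde r_j(i\alpha-0)=2i\Imag r_j(i\alpha),\qquad \tilde r_j(x+i\pi/2)=\rho_j(x).
\end{equation}
To a chain of $N\ge1$ alternating reflections that begins on plate $j$ we assign
\begin{equation}\label{chain}
F_{Nj}(\theta)=\Big[\prod_{l=0}^{N-1}\tilde r_{j+l}(\theta+l\eta)\Big]\,
\frac{w\big(\theta+(N-1)\eta+\zeta_{j+N-1}\big)}{w'(\theta-\zeta'_j)} .
\end{equation}
We will show that $4\pi(W-W_0)$ is the sum of the integrals of the $F_{Nj}$ along the line $\Imag\theta=\pi/2$.

We begin with convergence. Put
\begin{equation}
2\Delta=(N-1)\eta+\zeta_{j+N-1}+\zeta_j',\qquad x=\Real\theta-\zeta_j'+\Delta .
\end{equation}
Let $X$ and $X'$ lie in a neighborhood of an interior point of the gap, so small that $|\ln(\tau/\tau')|\le\Delta$ for all $N$ and $j$. In the closed strip, the ratio of waves in Eq.~\eqref{chain} has modulus
\begin{equation}\label{bound}
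e^{-k\sin(\Imag\theta)[\tau\sinh(x+\Delta)-\tau'\sinh(x-\Delta)]}
\le e^{-k\sin(\Imag\theta)\min(\tau,\tau')(e^\Delta-1)\cosh x}\le1 .
\end{equation}
Fix $k$ and smear both points with smooth test functions supported in this neighborhood. At least one of the two plane waves has a rapidity whose real part exceeds $|x|+\Delta-2\eta$ in magnitude. Repeated integration by parts in $t$ or $t'$ then makes the smeared ratio $O(e^{-L(|\Real\theta|+N)})$ for every $L$, uniformly in the strip. The product of reflection coefficients grows at most geometrically with $N$. This justifies the rearrangements and contour shifts that follow.

Consider first the propagating terms, which form the first line of Eq.~\eqref{state}. Fix $\theta_0\in(0,\eta)$ and put $\theta_l=\theta_0+l\eta$ for $l\in\mathbb Z$. Regard $l$ as a site belonging to plate $l+1$. To the link between sites $l$ and $l+1$ attach the wave
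\begin{equation}
w_l=w(\theta_l+\zeta_{l+1})=w(\theta_{l+1}-\zeta_{l+2}).
\end{equation}
The link $w_{-1}$ is the incoming wave in $V(\theta_0)$. Successive reflections lead away from it in both directions. At site $l$ the amplitude is multiplied by $r_{l+1}(|\theta_l|)$, and independent noise of variance $1-|r_{l+1}(|\theta_l|)|^2$ is added. As $\theta_0$ runs over $(0,\eta)$, every propagating source in Eq.~\eqref{state} occurs exactly once.

By induction, the amplitude on every link has unit variance. The rapidities of the $w_l$ in the frame of plate 1 cover the real line once, so the diagonal terms $w_l\overline{w_l'}$ add up to $4\pi W_0$. For $m>m'$, the coefficient of $w_m\overline{w'_{m'}}$ is
\begin{equation}
\prod_{l=m'+1}^{m}\tilde r_{l+1}(\theta_l).
\end{equation}
Indeed, if the two links are on the same side of $w_{-1}$, the outer amplitude is the inner one times the intervening coefficients, plus independent noise. If they are on opposite sides, they share only the incoming wave. In both cases the factors with $\theta_l<0$ appear conjugated, as $\tilde r$ requires.

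The term with $m>m'$ is therefore $F_{m-m',\,m'}(\theta_{m'+1})$. Likewise, since $w$ is even, the term with $m<m'$ is $F_{m'-m,\,m'+1}(-\theta_{m'})$. For an argument in $(l\eta,(l+1)\eta)$, the first family supplies $j=l+1$ and the second supplies $j=l$. Hence the first line of Eq.~\eqref{state} equals
\begin{equation}\label{real}
4\pi W_0+\sum_{N,j}\int_{-\infty}^\infty d\theta\,F_{Nj}(\theta).
\end{equation}

Next we apply Cauchy's theorem between consecutive cuts of $F_{Nj}$. By Eq.~\eqref{jump}, the integral along $\Imag\theta=\pi/2$ equals the integral along the real axis plus one term for each cut. For the cut of the factor $l=m'$, this term is obtained by setting $\theta=i\alpha-m'\eta$, replacing that factor by $2\Imag r_{J}(i\alpha)$ with $J=j+m'$, and integrating over $0<\alpha<\pi/2$. With $m=N-1-m'$, the remaining factors are
\begin{equation}
\Big[\prod_{l=1}^{m}r_{J+l}(i\alpha+l\eta)\Big]w(i\alpha+m\eta+\zeta_{J+m})\;
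\overline{\Big[\prod_{l=1}^{m'}r_{J+l}(i\alpha+l\eta)\Big]w'(i\alpha+m'\eta+\zeta'_{J+m'})}.
\end{equation}
This is the $(m,m')$ term of $U_J(i\alpha)\overline{U_J'(i\alpha)}$, and every triple $(J,m,m')$ occurs once. The cuts thus sum to the second line of Eq.~\eqref{state}. Combining this with Eq.~\eqref{real}, we obtain
\begin{equation}\label{main}
W-W_0=\frac1{4\pi}\sum_{N,j}\int_{-\infty}^\infty dx\,
\Big[\prod_{l=0}^{N-1}\rho_{j+l}(x-\Delta+\zeta_j'+l\eta)\Big]
e^{-k\tau\sinh(x+\Delta)+k\tau'\sinh(x-\Delta)} .
\end{equation}
The right side is real, so the commutator at nearby points is the free one. This checks that no source is missing from Eq.~\eqref{state}.

At fixed $\theta$, each spacetime derivative brings down a factor $O(ke^\Delta\cosh x)$. By Eq.~\eqref{bound} and $|\rho_j|\le1$, the integral over $\mathbf k$ of any derivative of the integrand is $O(e^{-2\Delta}\cosh^{-2}x)$. This is integrable in $x$ and summable in $N$. The renormalized correlator is therefore smooth, and we may differentiate term by term and set $X'=X$.

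The result is simplest in the frame that moves with velocity $z/t=-\tanh\zeta$ at the point of observation. On each plate this is the plate's rest frame. Its time and space derivatives are $-\partial_\tau$ and $\tau^{-1}\partial_\zeta$. With $\epsilon_j=(-1)^{j-1}$, they act on a chain as
\begin{equation}\label{rules}
\begin{aligned}
\partial_t&\to k\sinh(x+\Delta),&\qquad \partial_z&\to-\epsilon_{j+N-1}\,k\cosh(x+\Delta),\\
\partial_{t'}&\to-k\sinh(x-\Delta),&\partial_{z'}&\to-\epsilon_j\,k\cosh(x-\Delta).
\end{aligned}
\end{equation}
At coincident points, $\Delta=n\eta$ for $N=2n$, and $\Delta=n\eta+\zeta_j$ for $N=2n+1$. Define
\begin{equation}
\cS^p[f]=\frac1{8\pi^2}\sum_{N,j}\int_0^\infty k^3dk\int_{-\infty}^\infty dx\,f\,
e^{-2k\tau\sinh\Delta\cosh x}\prod_{l=0}^{N-1}\rho^p_{j+l}(x-\Delta+\zeta_j+l\eta).
\end{equation}
Inserting Eq.~\eqref{rules} in Eq.~\eqref{fields} and integrating with $d^2k/(2\pi)^2$ gives the renormalized correlators
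\begin{equation}\label{corr}
\begin{aligned}
\ev{E_z^2}&=4\pi\,\cS^{\TM}[1],\\
\ev{E_x^2}=\ev{E_y^2}&=2\pi\,\cS^{\TM}\big[(-1)^{N-1}(\cosh^2x+\sinh^2\Delta)\big]
+2\pi\,\cS^{\TE}\big[\sinh^2\Delta-\sinh^2x\big].
\end{aligned}
\end{equation}
The magnetic correlators follow by exchanging TE and TM. The only other nonzero components are $\ev{E_xB_y}=-\ev{E_yB_x}=2\pi\Theta^{0z}$, where $\Theta^{0z}$ is the energy flux given below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Stress-energy tensor}.---Each polarization contributes $\frac12\ev{(\partial_t\phi)^2+(\partial_z\phi)^2\pm k^2\phi^2}$ to $\Theta^{00}$ and $\Theta^{zz}$, respectively. It contributes $-\ev{\partial_t\phi\,\partial_z\phi}$ to $\Theta^{0z}$, and $\frac12k^2\ev{\phi^2}$ to $\Theta^{xx}$ and $\Theta^{yy}$. Let $\cS_{\rm e}$ and $\cS_{\rm o}$ be the parts of $\cS^{\TE}+\cS^{\TM}$ with even and odd $N$. Then the renormalized tensor is
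\begin{equation}\label{set}
\begin{aligned}
\Theta^{00}&=-\cS_{\rm e}[\sinh^2x]+\cS_{\rm o}[\cosh^2\Delta],\\
\Theta^{zz}&=-\cS_{\rm e}[\cosh^2x]+\cS_{\rm o}[\sinh^2\Delta],\\
\Theta^{0z}&=\cS_{\rm e}[\epsilon_j\sinh x\cosh x]+\cS_{\rm o}[\epsilon_j\sinh\Delta\cosh\Delta],\\
\Theta^{xx}=\Theta^{yy}&=\tfrac12\cS_{\rm e}[1]+\tfrac12\cS_{\rm o}[1].
\end{aligned}
\end{equation}

All chains with $N\ge2$ have $\Delta\ge\eta$, so their sum is continuous up to both plates. Only the single reflection from plate $j$, for which $\Delta=\zeta_j$, can diverge at that plate. Its $(t,z)$ block in Eq.~\eqref{set} is proportional to the tensor square of the plate's four-velocity. In the plate's rest frame, it carries no normal stress and no energy flux at any distance. The pressure and the energy flux on each plate are therefore finite for all materials and speeds.

On the face of plate 1 we have $\zeta=0$ and $\tau=a/v$. For each $n\ge1$, four chains have $\Delta=n\eta$: one with $N=2n-1$, two with $N=2n$, and one with $N=2n+1$. Their products of coefficients are $C_n$, $C_n\rho_\pm$, and $C_n\rho_+\rho_-$, where
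\begin{equation}
C_n=\prod_{l=1-n}^{n-1}\rho_{n+l+1}(x+l\eta),\qquad \rho_\pm=\rho_1(x\pm n\eta).
\end{equation}
The pressure on this face is
\begin{equation}\label{lif}
\boxed{\;\Theta^{zz}\big|_{z=0^+}=\frac1{8\pi^2}\sum_p\sum_{n=1}^\infty\int_0^\infty\! k^3dk\int_{-\infty}^\infty\! dx\,
e^{-2k(a/v)s_n\cosh x}\,C_n\Big[s_n^2(1+\rho_+\rho_-)-(\rho_++\rho_-)\cosh^2x\Big].\;}
\end{equation}
This is the Lifshitz formula for approaching plates. Negative values mean attraction. The pressure on plate 2 follows by exchanging the labels, with $a$ measured in the frame of plate 2.

The known results follow as limits. Let $v\to0$ at fixed $a$. Since $s_n\ge nv$, the terms proportional to $s_n^2$ total $O(v^2/a^4)$, and dominated convergence applies to the others. The series becomes geometric, and $d\xi=\kappa\,dx$ gives the static formula \cite{lifshitz},
\begin{equation}
\Theta^{zz}\to-\frac1{2\pi^2}\sum_p\int_0^\infty d\xi\int_0^\infty k\,dk\,\kappa\,
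\frac{\rho_1\rho_2e^{-2\kappa a}}{1-\rho_1\rho_2e^{-2\kappa a}} .
\end{equation}

For perfect conductors at any speed, the integrals are elementary. With $A=2\sum_{n\ge1}s_n^{-4}$ and $D=\sum_{n\in\mathbb Z}\sinh^{-4}(\zeta+n\eta)$, they give
\begin{equation}\label{ideal}
\ev{E_z^2}=\frac{D+A}{4\pi\tau^4},\qquad \ev{E_x^2}=\frac{D-A}{4\pi\tau^4},\qquad
\Theta^{\mu\nu}=\frac{A}{16\pi^2\tau^4}\,\mathrm{diag}(-1,1,1,-3).
\end{equation}
The magnetic correlators have $D\to-D$, so the divergent function $D$ cancels from the whole tensor. As $\eta\to0$ with $\tau\eta\to a$, Eq.~\eqref{ideal} becomes the rest-frame result used in Ref.~\cite{gorban}. Evaluating Eq.~\eqref{fields} in another frame gives the boosted result of that paper. For $\eta>0$ the pressure is
\begin{equation}\label{pid}
P_{\rm id}=-\frac3{8\pi^2d^4}\sum_{n=1}^\infty\frac{s^4}{s_n^4}
=-\frac{\pi^2}{240d^4}\Big[1-\Big(\frac{10}{\pi^2}-\frac23\Big)v^2+\dots\Big].
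\end{equation}
Here $d=\tau s=\gamma a$ is the distance to plate 2, measured in the frame of plate 2. This reproduces the velocity correction of Ref.~\cite{bordag86}, also quoted in Ref.~\cite{emelianova}.

The term $s_n^2(1+\rho_+\rho_-)$ in Eq.~\eqref{lif} is invisible in both limits. It vanishes at rest, and it cancels between the polarizations for perfect conductors. We now show that it can reverse the force.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Sign of the force}.---We take the plates to be thin sheets, for which the mechanical force per unit area is the jump $P=\Theta^{zz}|_{0^+}-\Theta^{zz}|_{0^-}$. Let sheet $j$ have any nonzero passive local conductivity $\sigma_j(\omega)$, and put $\chi_j(\xi)=2\pi\sigma_j(i\xi)/\xi$. A perfect conductor is included as $\chi_j=\infty$. The matching conditions at the sheet give $\rho_j^{\TM}=g_j$ and $\rho_j^{\TE}=-h_j$, where
\begin{equation}\label{gh}
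g_j(\kappa,\xi)=\frac{\kappa\chi_j(\xi)}{1+\kappa\chi_j(\xi)},\qquad
h_j(\kappa,\xi)=\frac{\xi^2\chi_j(\xi)}{\kappa+\xi^2\chi_j(\xi)},\qquad
\frac{\xi^2}{\kappa^2}\,g_j\le h_j\le g_j\le1 .
\end{equation}
The transmission coefficients are $\mathsf t^{\TM}=1-r^{\TM}$ and $\mathsf t^{\TE}=1+r^{\TE}$.

To find the stress behind sheet 1, we repeat the derivation of Eq.~\eqref{main} with both sides of this sheet retained. Its scattering matrix $S$ has diagonal entries $r_1$ and off-diagonal entries $\mathsf t_1$. Its noise covariance is $1-SS^\dagger$ for propagating waves and $2\Imag S$ for evanescent waves \cite{barnett,messina}. Each site of sheet 1 now has two incoming waves, one of them vacuum arriving from behind. They are uncorrelated and have unit variance, and hence so do the two outgoing waves.

Pairs of waves behind the sheet that belong to one site give $W_0$ and the single reflection. For two different sites on the same side of $w_{-1}$, the only correlated pair is the wave entering at the inner site and the wave leaving at the outer one. For sites on opposite sides, only the two outgoing waves are correlated. In both cases the covariance is the product of the intervening $\tilde r$, with a factor $\tilde{\mathsf t}_1$ at each end. The cuts of these end factors supply the off-diagonal entries of $2\Imag S$, and the other cuts work as before.

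Thus Eq.~\eqref{main} holds just behind the sheet with $\zeta_1=|\zeta|$, with only $j=1$ and odd $N$, and with transmission coefficients as the two end factors when $N\ge3$. Subtracting this stress replaces $1+\rho_+\rho_-$ in Eq.~\eqref{lif} by $1+\rho_+\rho_--\mathsf t_+\mathsf t_-$. This equals $\rho_++\rho_-$ for TM and $-(\rho_++\rho_-)$ for TE. Since $C_n$ is even in $x$, we may replace $\rho_++\rho_-$ by $2\rho_+$.

Let $G_n$ and $H_n$ be the products of the $g_{n+l+1}$ and of the $h_{n+l+1}$, respectively, at the rapidities $x+l\eta$ with $1-n\le l\le n$. In the $n$th term we substitute $u=\tanh x$ and $q=k(s_n/s)\cosh x$. The force becomes
\begin{equation}\label{force}
\begin{aligned}
P&=-\frac1{4\pi^2}\int_0^\infty dq\,q^3e^{-2qd}\,I(q),\\
I(q)&=\sum_{n=1}^\infty\frac{s^4}{s_n^4}\int_{-1}^1du\,
\Big\{\big[1+s_n^2(1-u^2)\big]H_n+\big[1-s_n^2(1-u^2)\big]G_n\Big\}.
\end{aligned}
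\end{equation}

We first prove that \textit{$P<0$ for all sheets and all separations if $v\le1/\sqrt2$}. The TM weights with large $n$ take negative values at any speed, so we must compare these terms with the first one.

Passivity gives the Herglotz representation $\chi_j(\xi)=\int(1+\Omega^2)(\Omega^2+\xi^2)^{-1}d\mu_j(\Omega)$, with a positive measure $\mu_j$ on $[0,\infty]$ \cite{bernland}. Hence $\chi_j$ is nonincreasing and $\xi^2\chi_j$ is nondecreasing. Treating the cases $\xi\ge\xi_0$ and $\xi<\xi_0$ separately, we find
\begin{equation}\label{compare}
g_j(\kappa,\xi)\le\max\Big\{1,\frac{\kappa\,\xi_0^2}{\kappa_0\,\xi^2}\Big\}\,g_j(\kappa_0,\xi_0)
\qquad\text{for }\kappa\le\kappa_0 .
\end{equation}
The first TM product is $G_1=g_2(q,q|u|)f(u)$, where
\begin{equation}
f(u)=g_1(\tilde q,\tilde q|\tilde u|),\qquad \tilde q=q\gamma(1+vu),\qquad
\tilde u=\tanh(x+\eta)=\frac{u+v}{1+vu}.
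\end{equation}

For $n\ge2$ we bound all factors of $G_n$ by 1 except two. We keep the factor of sheet 2 at rapidity $|x|+(n-1)\eta$ and the factor of sheet 1 at rapidity $|x+\eta|+(n-1)\eta$. With $T=\tanh[(n-1)\eta]\ge v$, the arguments of the former are
\begin{equation}\label{args}
\kappa=\frac{q(1+|u|T)}{M_n(1+T)},\qquad \xi=\frac{q(T+|u|)}{M_n(1+T)},\qquad
M_n=\frac{s_n}{s}e^{-(n-1)\eta}=\frac{1+T/v}{1+T}\ge\frac2{1+v}>1 .
\end{equation}
The arguments of the latter are the same with $(q,u)\to(\tilde q,\tilde u)$. We have $\kappa\le q$. Also $q\kappa u^2/\xi^2\le M_n$, because $|u|(1+T)$ and $|u|(1+|u|T)$ are both at most $T+|u|$. By Eq.~\eqref{compare}, each retained factor is at most $M_n$ times the corresponding factor of $G_1$, so $G_n\le M_n^2G_1$. Discarding positive terms in Eq.~\eqref{force} gives
\begin{equation}
I\ge\int_{-1}^1du\,\Big[1-(1-u^2)\sum_{n\ge1}s^2e^{-2(n-1)\eta}\Big]G_1
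=\int_{-1}^1du\,\Big[1-\frac{v(1-u^2)}{2(1-v)}\Big]G_1 .
\end{equation}
This is positive for $v\le2/3$.

It remains to treat $2/3\le v\le1/\sqrt2$, where $4/5\le s^2\le1$. Put $g_*=g_2(q,q/2)$ and $\ell(u)=\min(u^2,1/4)$. Equation~\eqref{compare} gives $u^2g_2(q,q|u|)\ge\ell g_*$. Since $1-s^2(1-u^2)\ge u^2$, the TM integrand with $n=1$ is at least $\ell g_*f$. By Eq.~\eqref{gh} we also have $H_1\ge\tilde u^2\ell g_*f$. For $0\le u\le1$,
\begin{equation}
\big[1+s^2(1-u^2)\big]\tilde u^2-s^2
=\gamma^2\,\frac{uv(2-2v^2-u^2)+u^2(1-2v^2)}{1+vu}\ge0 ,
\end{equation}
so the TE integrand with $n=1$ is at least $\frac45\ell g_*f$ on this half of the range.

For $n\ge2$, Eq.~\eqref{args} gives $q\kappa/(4\xi^2)\le(1+T/v)/(4T^2)\le1/(2v^2)$, and hence $G_n\le M_ng_*f/(2v^2)$. The TM weight obeys $1-s_n^2(1-u^2)\ge-(s_n^2-1)(1-u^2)$, with $s_n>1$. Using $M_n\ge2/(1+v)$ and $s_2^2\le8$, we find
\begin{equation}
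\begin{aligned}
\frac1{2v^2}\sum_{n\ge2}M_n\frac{s^4}{s_n^4}(s_n^2-1)
&\le\frac{1+v}{4v^2}\sum_{n\ge2}s^2e^{-2(n-1)\eta}\Big(1-\frac1{s_n^2}\Big)\\
&\le\frac1{8v}-\frac1{32(1+v)}\le\frac{27}{160}<\delta\equiv0.17 .
\end{aligned}
\end{equation}
Collecting these bounds,
\begin{equation}\label{halves}
\frac{I}{g_*}\ge\int_0^1du\,\Big[\tfrac95\ell(u)-\delta(1-u^2)\Big]f(u)
+\int_0^1dy\,\big[\ell(y)-\delta(1-y^2)\big]f(-y).
\end{equation}
We show that each integral is positive.

In the first integral, the bracket is negative only for $u<u_0=\sqrt{17/197}<0.3$. Its integral over that range is $-\frac23\delta u_0>-0.034$. Its integral over $[1/2,1]$ is $9/40-5\delta/24>0.189$. The arguments of $g_1$ in $f(u)$ are $\kappa=q\gamma(1+vu)$ and $\xi=q\gamma(u+v)$. Equation~\eqref{compare} therefore gives
\begin{equation}
f(u_1)\le\frac{1+v}{v^2}f(u_2)\le\frac{15}4f(u_2)\qquad\text{for }0\le u_1\le u_2\le1 .
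\end{equation}
Since $\frac{15}4(0.034)<0.189$, the first integral is positive.

In the second integral, the bracket changes sign once, at $y_0=\sqrt{17/117}<0.382$. Write $f(-y)=(1-vy)\psi(y)$, where
\begin{equation}
\psi(y)=\frac{q\gamma}{q\gamma(1-vy)+1/\chi_1(q\gamma|v-y|)} .
\end{equation}
Because $\chi_1$ is nonincreasing, $\psi(y)\le\psi(y_0)$ for $y\le y_0$, and $\psi(y)\ge\psi(y_0)$ for $y_0\le y\le2v-y_0$. The last endpoint exceeds $0.95$. The second integral is therefore at least $\psi(y_0)$ times
\begin{equation}
\begin{aligned}
\int_0^{0.95}dy\,\big[\ell(y)-\delta(1-y^2)\big](1-vy)
&\ge\Big[\frac16-\frac{2\delta}3-v\Big(\frac7{64}-\frac\delta4\Big)\Big]-\frac{0.05}4(1-0.95v)\\
&>0.006-0.005>0 .
\end{aligned}
\end{equation}
Here the square bracket on the right is the integral over $[0,1]$, and the last term bounds the part beyond $0.95$. Thus $I(q)>0$ for every $q$, which proves attraction for $v\le1/\sqrt2$.

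Next we show that \textit{the speed $1/\sqrt2$ cannot be raised}. Let sheet 1 be a perfect conductor, and let sheet 2 have a small constant conductivity, $2\pi\sigma_2=\varepsilon$. Then $G_1=\varepsilon/(\varepsilon+|u|)$ and $H_n\le\varepsilon$, while $G_n\le\varepsilon/v$ for $n\ge2$. At fixed $v$, Eq.~\eqref{force} gives
\begin{equation}
P=\frac{3\varepsilon}{16\pi^2d^4}\Big[(\gamma^2v^2-1)\ln\frac1\varepsilon+O(1)\Big].
\end{equation}
For any $v>1/\sqrt2$ and small enough $\varepsilon$, this is repulsive at every separation.

The threshold has a simple interpretation. A static electric fluctuation on sheet 2, seen from sheet 1, is accompanied by a tangential magnetic field whose amplitude is $\gamma v$ times that of $E_z$. On a conductor the normal electric field pulls and the tangential magnetic field pushes, and the two balance at $\gamma v=1$.

The same estimate applies to identical sheets with $2\pi\sigma_1=2\pi\sigma_2=\varepsilon$. All products other than $G_1$ are then $O(\varepsilon^2)$, and $G_1$ produces logarithms at $u=0$ and $u=-v$. The result is
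\begin{equation}
P=\frac{3\varepsilon^2}{16\pi^2v\,d^4}\Big[(\gamma^2-2-\gamma^{-4})\ln\frac1\varepsilon+O(1)\Big].
\end{equation}
Its leading term changes sign at $\gamma^6=2\gamma^4+1$, that is, at $v\approx0.74$.

Finally we show that \textit{if sheet 2 is not a perfect conductor, then at any fixed gap $a$ the force on sheet 1 is repulsive for all sufficiently large $\gamma$}. The integrand of $I$ is $G_n+H_n-s_n^2(1-u^2)(G_n-H_n)$, with $0\le H_n\le G_n\le1$. Moreover $G_1-H_1\ge f\,(g_2-h_2)$, where $g_2$ and $h_2$ are evaluated at $(q,q|u|)$. Hence
\begin{equation}\label{lower}
P\ge P_{\rm id}+\frac{s^2}{4\pi^2}\int_0^\infty dq\,q^3e^{-2qd}\int_{-1}^1du\,(1-u^2)\,f\,(g_2-h_2).
\end{equation}
In particular, no pair of sheets attracts more strongly than perfect conductors at the same speed. Since $s_n\ge ns$, Eq.~\eqref{pid} gives $P_{\rm id}\ge-\pi^2/(240d^4)$.

Now take $\gamma\ge2$ and restrict the integral in Eq.~\eqref{lower} to $1\le qd\le2$ and $1/2\le u\le3/4$. There $1/a\le\tilde q\le4/a$, so $f\ge g_1(1/a,4/a)>0$, with $g_1$ given by Eq.~\eqref{gh}. With $Y=q\chi_2(qu)$,
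\begin{equation}
g_2-h_2=\frac{(1-u^2)Y}{(1+Y)(1+u^2Y)}\ge\frac7{64}\min(Y,1/Y).
\end{equation}
Since $1/(2\gamma a)\le qu\le1/a$, the monotonicity of $\chi_2$ and $\xi^2\chi_2$ gives $Y_0/\gamma\le Y\le8\gamma Y_0$. Here $Y_0=\chi_2(1/a)/a$ is finite and nonzero. It follows that
\begin{equation}
P\ge\frac1{(\gamma a)^4}\Big(K\gamma v^2-\frac{\pi^2}{240}\Big),
\end{equation}
where $K>0$ depends on the sheets and on $a$ but not on the speed. The right side is positive for large $\gamma$, as claimed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\textit{Conclusion}.---We have obtained the exact field correlators and stress-energy tensor of a Casimir cavity whose dispersive, absorbing plates approach at any constant speed. The only material data required are the imaginary-frequency reflection coefficients of static Lifshitz theory. The cancellation of surface divergences found in Ref.~\cite{gorban} survives a relative boost of perfect conductors, and for real materials the divergences remain absent from the pressure and the energy flux on each plate. Relative motion and imperfect reflection together produce a term in the pressure that neither produces alone. As a result, passive local sheets are guaranteed to attract only up to the sharp speed $c/\sqrt2$, and imperfect sheets repel at sufficiently high speed.

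The derivation assumes zero temperature and a prescribed constant velocity before contact. The statements about the sign were proved for sheets with local conductivity, whereas Eq.~\eqref{lif} also gives the momentum flux through the face of a thick plate. It would be interesting to find the corresponding threshold for half-spaces, to add thermal occupation numbers to Eq.~\eqref{state}, and to combine normal with sliding motion. Receding plates pose a different problem, since their state depends on how they were separated.

\end{document}
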